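\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pos}{\mathcal{C}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title{Structure Cycles, Closed Curves,\\ and Calibrated Foliations}
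\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about structure cycles, the closed currents that obstruct symplectic forms on manifolds and calibrations of foliations. Sullivan, Ghys and Michiels conjectured that they are locally superpositions of submanifolds. Known examples rule this out. We prove a corrected statement, which is global and holds in every dimension. For a class of cone structures that includes the complex ones, every structure cycle is a limit of closed piecewise smooth cycles in its own homology class, whose tangent planes are everywhere arbitrarily close to the cone.

For currents directed by complex lines, we turn these cycles into smooth closed surfaces. This gives a criterion of Nakai--Moishezon type for symplectic forms. On a closed almost complex manifold of dimension at least six, a cohomology class contains a taming symplectic form if and only if it is positive on the compact holomorphic curves of all $C^0$-nearby almost complex structures. A criterion of the same kind characterizes the foliations, of any codimension and with leaves of dimension at least four, that admit a calibration.
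\end{abstract}

\section*{Introduction}

Two questions are treated here. The first asks what the closed currents directed by a cone structure look like. The second asks which geometric objects prevent a foliation from being calibrated. They are linked by Sullivan's duality \cite{sullivan}, which identifies these currents as the only obstruction to finding a closed form that is positive on the cones. We allow foliations with a single leaf, so the second question includes the existence of symplectic forms taming a given almost complex structure.

We give the background and the results for each question in turn, and finish with a guide to the paper.

\subsection*{The shape of structure cycles}

Suppose that at each point $x$ of a closed connected manifold $M$ we are given a compact set $K_x$ of oriented tangent $p$-planes. A positive measure $\nu$ on the bundle $K$ of all these planes defines a current $T_\nu$, and the closed currents of this form are the \emph{structure cycles}. Closed submanifolds tangent to $K$ are examples, which suggests a question:
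\begin{center}
\itshape Is every structure cycle made of submanifolds?
\end{center}
For the tangent planes of a foliation the answer is yes: Sullivan proved that the cycles come from transverse invariant measures. He conjectured that cycles directed by the complex subspaces of a complex manifold are locally integrals of subvarieties \cite[III.9]{sullivan}. Ghys proposed the analogue for leafwise pseudoholomorphic curves. Michiels merged the two into a conjecture about general cone structures, in the hope that it would shed light on the existence of calibrations \cite[Chapter 3]{michiels}.

Taken literally, all three statements fail, because of an example of Demailly \cite{demailly} that we recall in Section~\ref{sec:amend}. Passing to limits of subvarieties is not enough either \cite{babaee-huh}. Our first theorem says that it is enough, if one also tolerates an arbitrarily small error in the tangent planes.

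Call $K$ \emph{broad} if each $K_x$ is connected, each hyperplane of $T_xM$ contains a plane of $K_x$, and $H_p(K;\R)\to H_p(M;\R)$ is onto. The complex $k$-planes in a complex subbundle of $TM$ of rank greater than $k$ are the main example. An \emph{$\eps$-directed cycle} is a closed singular chain with positive coefficients, made of immersed simplices whose tangent planes are all within $\eps$ of $K$. Its \emph{Gauss measure} records the distribution of its tangent planes.

\begin{maintheorem}\label{thm:A}
Let $K$ be broad, and let $\nu\neq0$ be a finite positive measure on $K$ such that $T_\nu$ is closed. Then there are $\eps_j$-directed cycles $Z_j$, with $\eps_j\to0$, which are homologous to $T_\nu$ and whose Gauss measures converge weakly to $\nu$. In particular $Z_j\to T_\nu$ as currents. If the class of $T_\nu$ is rational, the $Z_j$ can be taken to have rational coefficients.
\end{maintheorem}

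The tangent planes of $Z_j$ are controlled at every point. This separates the theorem from the closest earlier work, by Burago and Ivanov \cite{burago-ivanov} and by De Rosa, Lei and Young \cite{dly}. They construct polyhedral cycles in Euclidean space with approximately prescribed Gauss measure, which keeps the planes near its support only outside a set of small volume. For flows, the use of closed almost-orbits is classical \cite{sullivan,fried}. Donaldson's symplectic hypersurfaces \cite{donaldson} are asymptotically holomorphic at every point, and they approximate one particular cycle, the symplectic form. No symplectic form is assumed here.

For complex lines we can remove the singularities. Let $\D\subset TM$ be a subbundle with a complex structure $J$. An \emph{$\eps$-holomorphic curve} is a smooth immersion of a non-empty closed oriented surface, possibly disconnected, each of whose tangent planes is within $\eps$ of a complex line in $\D$.

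\begin{maintheorem}\label{thm:B}
Suppose that $\D$ has real rank at least $4$, and let $T\neq0$ be a structure cycle for the complex lines in $\D$. Then there are $\eps_j$-holomorphic curves $\Sigma_j$, with $\eps_j\to0$, and rational numbers $w_j>0$, such that $w_j\Sigma_j\to T$. If $[T]$ is rational, one can arrange that $w_j[\Sigma_j]=[T]$.

If $\dim M\geq5$, the curves can be taken to be embedded. If moreover $\D=TM$, they are holomorphic for almost complex structures $J_j$ that converge uniformly to $J$.
\end{maintheorem}

\subsection*{Calibrations and closed curves}

A \emph{calibration} of a foliation is a closed $2$-form on the ambient manifold that is symplectic on the leaves. On closed oriented $3$-manifolds the obstruction is completely understood, through the work of Novikov, Goodman and Sullivan: an oriented foliation by surfaces has a calibration unless some union of compact leaves is null-homologous \cite{novikov,goodman,sullivan}.

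Calibrated foliations have been put forward as the counterpart of taut foliations in higher dimensions \cite{martinez-torres,michiels}. Venugopalan showed that Novikov's conclusions about the fundamental group do not carry over \cite{venugopalan}. Gironella, Niederkr\"uger and Toussaint found an obstruction, their Lagrangian vanishing cycles \cite{gnt}. One would like a complete answer to the following:
\begin{center}
\itshape Which geometric objects obstruct the existence of a calibration?
\end{center}
Every calibration $\omega$ \emph{tames} some leafwise almost complex structure $J$, meaning that $\omega(v,Jv)>0$ for all non-zero $v$ tangent to the leaves. As in Gromov's theory \cite{gromov}, $\omega$ then has positive integral over every $\eps$-holomorphic curve when $\eps$ is small. We prove that there is no other obstruction.

\begin{maintheorem}\label{thm:C}
Let $\F$ be a foliation of a closed connected manifold $M$, of any codimension, with leaves of dimension at least $4$. Let $J$ be a complex structure on $T\F$.
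\begin{enumerate}[(a)]
\item A class $a\in H^2(M;\R)$ contains a calibration taming $J$ if and only if, for some $\eps>0$, it is positive on every $\eps$-holomorphic curve.
\item Some calibration tames $J$ if and only if, for some $\eps>0$, no $\eps$-holomorphic curve is null-homologous.
\item If no calibration tames $J$, then for every $\eps>0$, every class in $H_2(M;\Z)$ has a positive multiple that is represented by an $\eps$-holomorphic curve.
\end{enumerate}
\end{maintheorem}

In codimension zero this reads as follows.

\begin{maincorollary}
Let $(M,J)$ be a closed connected almost complex manifold of dimension at least $6$. A class $a\in H^2(M;\R)$ contains a symplectic form taming $J$ if and only if $J$ has a $C^0$-neighborhood such that $a$ is positive on every compact embedded curve that is holomorphic for a structure in this neighborhood.

Moreover, $M$ is symplectic if and only if there is a non-empty $C^0$-open set of almost complex structures, none of which has a null-homologous compact embedded holomorphic curve.
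\end{maincorollary}

These results have limits. They characterize existence, but they do not list the manifolds that carry a symplectic form or a calibrated foliation. The perturbation of $J$ is small only in the $C^0$ sense. The curves need not lie in a leaf. For $p>2$, the cycles of Theorem~\ref{thm:A} are not claimed to be smooth.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes definitions, recalls Sullivan's duality and Demailly's example, and lists three standard tools. Apart from the notion of a broad bundle, nothing in it is new.

Section~\ref{sec:approx} proves Theorem~\ref{thm:A}. We apply the Hahn--Banach theorem to a cone of polyhedral chains. The separating functional has no regularity at all, and the main work is to turn it into a smooth closed form. Duality between chains and cochains was used in a related way by Federer \cite{federer}. We also borrow the touching ball from Hopf's maximum principle, and a general position argument in the spirit of Thurston's jiggling \cite{thurston}.

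Section~\ref{sec:curves} smooths two-dimensional cycles and proves Theorems~\ref{thm:B} and~\ref{thm:C}. To the best of our knowledge, the three theorems are new.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed connected Riemannian manifold, isometrically embedded in $\R^N$ with $N>\dim M$, and $p\geq1$. We write $\Gr$ for the Grassmannian of oriented $p$-planes in $\R^N$, with its Riemannian distance. We identify an oriented plane with its unit $p$-vector.

\subsection{Plane bundles and their cycles}

\begin{definition}
A \emph{plane bundle} on $M$ is a subbundle $K$, with non-empty compact fibers, of the bundle of oriented tangent $p$-planes. It is \emph{broad} if
\begin{enumerate}[(B1)]
\item each fiber $K_x$ is connected,
\item each hyperplane of $T_xM$ contains a plane of $K_x$,
\item the map $H_p(K;\R)\to H_p(M;\R)$ is surjective.
\end{enumerate}
\end{definition}

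For a finite positive measure $\nu$ on $K$, we put
\[ T_\nu(\alpha)=\int_K\alpha_x(P)\,d\nu(x,P),\qquad \alpha\in\Omega^p(M). \]
If some $p$-form is positive on $K$, the convex cones spanned by the $K_x$ form a compact cone structure in Sullivan's sense. Its structure currents are exactly the $T_\nu$, because the positive form bounds the mass of $\nu$.

\begin{definition}
An \emph{$\eps$-directed cycle} is a finite sum $Z=\sum a_i\sigma_i$ of immersed smooth $p$-simplices in $M$, with $a_i>0$, which is closed as a current, and whose oriented tangent plane at each point $x$ is within $\eps$ of $K_x$. Its \emph{Gauss measure} is given by
\[ \nu_Z(f)=\sum a_i\int_{\sigma_i}f(x,T_x\sigma_i)\,d\vol \]
for continuous $f$ on $\R^N\times\Gr$. We use the same notation for chains in $\R^N$.
\end{definition}

\begin{example}[Complex planes]
Let $\D\subset TM$ be a subbundle with a complex structure, of complex rank $n$, and let $0<k<n$. The bundle of complex $k$-planes in $\D$ is broad. Its fibers are connected. Every real hyperplane of $T_xM$ contains a complex hyperplane of $\D_x$, which gives (B2). The Leray--Hirsch theorem gives (B3). For $\D=TM$, the structure cycles are the closed strongly positive currents of bidimension $(k,k)$.
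\end{example}

\begin{example}[Exceptional geometries]
The associative and coassociative planes of a $G_2$-structure, and the Cayley planes of a $\mathrm{Spin}(7)$-structure \cite{harvey-lawson}, form broad bundles. Condition (B2) holds because the structure group is transitive on the unit sphere. The fibers are simply connected closed manifolds of non-zero Euler characteristic, so (B3) follows by integrating the vertical Euler class over them.
\end{example}

\subsection{Duality}

We need Sullivan's duality \cite[Theorem I.7]{sullivan} in the following form.

\begin{lemma}\label{lem:duality}
Let $K$ be a plane bundle.
\begin{enumerate}[(a)]
\item If a class $a\in H^p(M;\R)$ contains no form that is positive on $K$, there is a measure $\nu\neq0$ such that $T_\nu$ is closed and $\langle a,[T_\nu]\rangle\leq0$.
\item If no closed form is positive on $K$, there is a measure $\nu\neq0$ such that $T_\nu$ is closed and $[T_\nu]=0$.
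\end{enumerate}
\end{lemma}

\begin{proof}
In each case the forms in question restrict to an affine subspace of $C^0(K)$ that misses the open cone of positive functions. By the Hahn--Banach theorem, some non-zero positive measure $\nu$ is non-positive on this subspace. It therefore vanishes on exact forms in case (a), and on all closed forms in case (b).
\end{proof}

\subsection{Why the conjectures must be amended}\label{sec:amend}

\begin{example}[Demailly \cite{demailly}]
On $\C P^2$, consider the closed positive current
\[ T=dd^c\log\max(|z_0|,|z_1|,|z_2|). \]
Its support is the union of the three sets $\{|z_i|=|z_j|\geq|z_k|\}$. Let $x$ be a point where all three moduli agree. Suppose that, on a small ball around $x$, the current $T$ is an integral of closed irreducible curves in the ball. Almost every such curve lies in the support of $T$. Some ratio $z_i/z_j$ then has modulus one on an open part of the curve, so the curve is the intersection of the ball with a line $z_i=cz_j$, $|c|=1$. If this line passes close to $x$, it contains points of the ball with $|z_k|>|z_i|$, and these are outside the support. Hence $T$ vanishes near $x$, a contradiction.
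\end{example}

The cone of complex lines on $\C P^2$ meets the hypotheses of all three conjectures. Allowing arbitrary holomorphic disks does not rescue the local statement, since the support of a closed positive current may contain none \cite{dujardin}. Limits of exact subvarieties do not suffice either. A generic complex $2$-torus has a K\"ahler form but no compact curves. Even on a projective manifold, a closed strongly positive current with a Hodge class need not be a limit of effective cycles \cite{babaee-huh}. Theorem~\ref{thm:A} applies to all these currents that live on closed manifolds.

\subsection{Three tools}

\paragraph{Separation without a topology.}
Let $\Pos$ be a convex cone in a real vector space $V$. A point $z$ is \emph{internal} if, for every $v\in V$, we have $z+tv\in\Pos$ for all small $t\geq 0$. The algebraic Hahn--Banach theorem gives two facts.
\begin{enumerate}[(S1)]
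\item If $\Pos$ has an internal point and $z\in V$ is not internal, there is a linear functional $\psi\neq0$ with $\psi\geq0$ on $\Pos$ and $\psi(z)\leq0$.
\item If $q:\Pos\to[-\infty,\infty)$ is sublinear and finite at an internal point $z$, there is a linear functional that is at most $q$ on $\Pos$ and equals $q$ at $z$.
\end{enumerate}

\paragraph{An invariant integral.}
On the space of \emph{all} bounded functions with bounded support on $\R^N$, there is a positive translation-invariant linear functional $\mean$ that agrees with the usual integral on continuous functions. This goes back to Banach \cite{banach}. To obtain it, sum the function over $\Z^N$ and apply an invariant mean on the abelian group $\R^N/\Z^N$, regarded as a discrete group.

\paragraph{Functions that are affine in rank-one directions.}
A function of a matrix that is affine on every line of rank-one direction is a constant plus a linear combination of minors \cite[Theorem 5.20]{dacorogna}. The same holds for a function defined only on an open box of matrices. Indeed, it is affine in each entry, so it is a polynomial, and the hypothesis passes to that polynomial on the whole space.

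\section{Approximation by directed cycles}\label{sec:approx}

In this section we prove Theorem~\ref{thm:A}. We first work with polyhedral chains near $M$ in $\R^N$, and project them to $M$ at the end.

\subsection{Positive chains}

Fix a broad plane bundle $K$ and a number $\eps>0$. Let $\N$ be an open tubular neighborhood of $M$ of small radius, with nearest-point projection $\pi$. Put
\[ \U=\{(y,P)\in\N\times\Gr : \dist(P,K_{\pi(y)})<\eps\}. \]
This set is open, and its fibers $\U_y$ are connected by (B1). Let $\N'$ be the tubular neighborhood of half the radius, and define $\U'$ in the same way from $\N'$ and $\eps/2$. The closure of $\U'$ is a compact subset of $\U$.

A \emph{cell} is an oriented compact convex $p$-dimensional polytope in $\R^N$. A cell with direction $P\in\Gr$ is \emph{admissible} if $(y,P)\in\U$ for all its points $y$. We define \emph{$\U'$-admissible} cells likewise. A \emph{positive chain} is a finite formal sum of admissible cells with non-negative coefficients, considered up to subdivision. We write $Q(y,P,t)$ for a cube with center $y$, direction $P$ and side $2t$.

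By integration, a chain $Z$ defines a linear functional $[Z]$ on the closed $p$-forms on $\N$. Let
\[ \Pos=\{[Z] : Z\text{ a positive chain}\},\qquad V=\Pos-\Pos. \]
Classes in $H_p(M;\R)=H_p(\N;\R)$ are also functionals on closed forms, and $[Z]$ is such a class exactly when $\partial Z=0$. Two chains that have the same boundary and lie in a ball contained in $\N$ define the same functional.

The proof rests on four lemmas. The first says that a flat cube can be bent, with its boundary fixed, so as to contain a prescribed small cell.

\begin{lemma}\label{lem:bend}
Let $(y,P)\in\U$.
\begin{enumerate}[(a)]
\item There are $c,t_0>0$ with the following property. Suppose that $t\leq t_0$ and $|y'-y|\leq t_0$, and that $\sigma$ is a cell with direction $P$ contained in the ball $B(y',ct)$. Then $\sigma$ and $Q=Q(y',P,t)$ are admissible, and there is a positive chain $Z$ with $[\sigma]+[Z]=[Q]$ such that $\sigma+Z$ has volume at most $2\vol Q$.
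\item If $P'\in\U_y$ and $t$ is small, then $[Q(y,P,t)]-[Q(y,P',t')]\in\Pos$ for all sufficiently small $t'$.
\end{enumerate}
\end{lemma}

The second says that any one cell dominates all others, however far away.

\begin{lemma}\label{lem:unit}
If $\tau$ is an admissible cell, then $[\tau]$ is an internal point of $\Pos$.
\end{lemma}

The third says that there is no difficulty in building cycles if signs are allowed.

\begin{lemma}\label{lem:jiggle}
Every class in $H_p(M;\R)$ is represented by a real linear combination of $\U'$-admissible cells. In particular, $H_p(M;\R)\subset V$.
\end{lemma}

The fourth replaces an arbitrary functional on $V$ by a differential form.

\begin{lemma}\label{lem:average}
Let $f$ be a bounded continuous function on $\R^N\times\Gr$. Let $\psi:V\to\R$ be linear, and suppose that $\psi[\sigma]+\nu_\sigma(f)\geq0$ for every admissible cell $\sigma$. Then for every $\delta>0$ there is a smooth closed $p$-form $\omega$ on $M$ such that
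\begin{enumerate}[(a)]
\item $\psi(z)=\langle[\omega],z\rangle$ for all $z\in H_p(M;\R)$,
\item $\omega+f\geq-\delta$ on $K$,
\item if $f=0$ and $\psi\neq0$, then $\omega>0$ on $K$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Section~\ref{sec:lemmas}, after we have seen how they are used.

\subsection{Proof of the approximation theorem}

\begin{proposition}\label{prop:main}
Let $\nu\neq0$ be a finite positive measure on $K$ such that $T_\nu$ is closed, and let $z=[T_\nu]$. Then $z$ is an internal point of $\Pos$. Moreover, given bounded continuous functions $f_1,\ldots,f_k$ on $\R^N\times\Gr$, there are positive chains $Z$ with $[Z]=z$ for which all the numbers $|\nu_Z(f_i)-\nu(f_i)|$ are arbitrarily small.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jiggle} we have $z\in V$. Suppose that $z$ is not internal. By Lemma~\ref{lem:unit} and (S1), there is a functional $\psi\neq0$ that is non-negative on $\Pos$, with $\psi(z)\leq0$. Lemma~\ref{lem:average} with $f=0$ gives a closed form $\omega$, positive on $K$, such that
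\[ \psi(z)=T_\nu(\omega)=\int_K\omega\,d\nu>0. \]
This is a contradiction, so $z$ is internal.

Next fix a bounded continuous function $f$, and define a sublinear function on $\Pos$ by
\[ q(v)=\inf\{\nu_Z(f) : Z\text{ a positive chain with }[Z]=v\}. \]
We claim that $q(z)\leq\nu(f)$. We may assume that $q(z)$ is finite. By (S2) there is a linear $\psi$ with $-\psi\leq q$ on $\Pos$ and $-\psi(z)=q(z)$. The inequality implies the hypothesis of Lemma~\ref{lem:average}. For each $\delta>0$ we thus get a form $\omega$ with
\[ q(z)=-\int_K\omega\,d\nu\leq\nu(f)+\delta\,\nu(K). \]
The claim follows.

Finally, the vectors $(\nu_Z(f_i))_i$, for positive chains with $[Z]=z$, form a non-empty convex subset of $\R^k$. If $(\nu(f_i))_i$ were outside its closure, some linear combination of the $f_i$ would violate the claim.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $Z\neq0$ be a closed positive chain. Then $Z$ is a positive combination of non-zero closed positive chains with integer coefficients. After subdivision, its coefficients can be approximated by positive rational numbers in such a way that it stays closed. If $[Z]$ is rational, this can be done without changing $[Z]$.
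\end{lemma}

\begin{proof}
Subdivide so that all cells of $Z$ are oriented simplices of one finite simplicial complex. Being closed, and lying in a given rational class, are linear conditions on the coefficients that are defined over $\mathbb{Q}$. A rational polyhedral cone is spanned by integer vectors, and rational points are dense in a rational affine subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:main} with $\eps$ and the radius of $\N$ tending to zero, and with more and more functions from a countable dense set. This gives closed positive chains in the class $[T_\nu]$ whose Gauss measures converge weakly to $\nu$. If the class is rational, Lemma~\ref{lem:rational} lets us take rational coefficients.

Triangulate these chains and push them forward by $\pi$, which preserves their class. As $y$ approaches $M$, the derivative $d\pi_y$ approaches the orthogonal projection onto $T_{\pi(y)}M$. On our simplices, $\pi$ is therefore an immersion that changes tangent planes and volume elements by amounts tending uniformly to zero. The projected cycles have the required properties.
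\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:bend}]
(a) The cell $\sigma$ lies in an affine plane $y'+v+P$ with $v\perp P$ and $|v|\leq ct$. In coordinates $w$ centered at $y'$ and parallel to the sides of $Q$, let
\[ \chi(w)=\min\bigl(1,\;2-2\|w\|_\infty/t\bigr). \]
The graph of $\chi v$ over $Q$ is a polyhedral chain with the same boundary as $Q$, and its cells have slope at most $2c$. If $c$ and $t_0$ are small, it is a positive chain of volume at most $2\vol Q$, lying in a ball contained in $\N$. It contains a cube $Q(y'+v,P,t/2)$, which contains $\sigma$ when $c\leq1/2$. Let $Z$ be the rest of the graph.

(b) Since $\U_y$ is open and connected, there is a smooth path $g:[0,1]\to SO(N)$ with $g(0)=1$, $g(1)P=P'$ and $g(s)P\in\U_y$ for all $s$. By compactness there are $\eta>0$ and a ball $B\subset\N$ around $y$ such that every plane within $\eta$ of the path $g(s)P$ belongs to $\U_{y'}$ for all $y'\in B$. Take $t$ so small that $Q(y,P,t)\subset B$.

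Choose a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes for $r\geq t/2$. Because $\int_0 dr/r$ diverges, we can make $r|\chi'(r)|$ uniformly as small as we like. On the cube $Q(0,P,t)$, consider the map
\[ \Phi(w)=y+g(\chi(|w|))\,w. \]
Its derivative differs from $g(\chi(|w|))$ by at most a constant times $\sup r|\chi'(r)|$. We may therefore assume that its tangent planes are within $\eta/2$ of the path.

Replace $\Phi$ by its affine interpolation on a fine regular triangulation of the cube. This changes the derivative arbitrarily little, and changes nothing near the boundary or near the center. The result is a positive chain in $B$ that has the boundary of $Q(y,P,t)$ and contains all small cubes $Q(y,P',t')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Call an admissible cell $\sigma$ \emph{controlled} if $C[\tau]-[\sigma]\in\Pos$ for some $C>0$. It suffices to show that all admissible cells are controlled. If $\sigma'$ is controlled and $[\sigma']-[\sigma]\in\Pos$, then $\sigma$ is controlled. So is any cell that is covered by finitely many controlled cells in its own oriented affine plane.

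Let $A\subset\N$ be the set of centers of controlled cubes. It contains the relative interior of $\tau$, and it is open by Lemma~\ref{lem:bend}(a). By Lemma~\ref{lem:bend}(b), a point $y\in A$ is the center of a controlled cube in every direction of $\U_y$. By compactness, every admissible cell contained in $A$ is controlled. It remains to prove that $A=\N$.

Suppose not. Since $\N$ is connected, there is an open ball $B\subset A$ whose boundary contains a point $y\in\N\setminus A$. Let $n$ be the inward unit normal to $\partial B$ at $y$. By (B2), some plane $P\in K_{\pi(y)}$ is orthogonal to $n$. Take $c$ from Lemma~\ref{lem:bend}(a) for $(y,P)$, and put $y'=y+\tfrac12ct\,n$.

The cube $Q(y',P,t)$ lies at depth $ct/2$ below the tangent hyperplane of $\partial B$, while over this cube $\partial B$ deviates from the hyperplane only by $O(t^2)$. For small $t$ the cube is therefore contained in $B$, so it is controlled. As $y\in B(y',ct)$, Lemma~\ref{lem:bend}(a) shows that a small cube centered at $y$ is controlled. This contradicts $y\notin A$.
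\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jiggle}]
By (B3), the class is the image of a real simplicial $p$-cycle on a finite simplicial complex $X$ under a continuous map
\[ X\to K,\qquad q\mapsto(x(q),P(q)), \]
followed by the projection to $M$. Approximate $x$ by a Lipschitz map $x':X\to\N'$, so closely that $(x'(q),P(q))\in\U'$ for all $q$ and the two maps are homotopic in $\N'$.

Order the vertices of $X$ and take its $k$-th edgewise subdivision. Its mesh is $O(1/k)$, and the number of simplices at each vertex is bounded independently of $k$.

We choose, for one vertex $q$ at a time, a vector $w_q$ in the unit ball of $P(q)$. For each $p$-simplex containing $q$, the vectors already chosen at its other vertices span an affine subspace of dimension less than $p$. We require $w_q$ to be at distance at least $c$ from all these subspaces. Each of them excludes a volume $O(c)$ of the unit ball, so this is possible for some $c>0$ independent of $k$. The vectors at the vertices of any $p$-simplex then span a simplex of volume at least $c^p/p!$.

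Now send each vertex $q$ to $x'(q)+(L/k)w_q$ and extend affinely. After rescaling by $k/L$, the edges of an image simplex are $w_q-w_{q'}+O(1/L)$. The planes $P(q)$ at the vertices of one simplex become uniformly close to each other as $k\to\infty$. If we take first $L$ and then $k$ large, every image $p$-simplex is non-degenerate, and its direction is as close as we like to $\pm P(q)$. It is then $\U'$-admissible for one of its orientations. The new map is uniformly close to $x'$, so the image cycle represents the given class.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Write $\phi(\sigma)=\psi[\sigma]+\nu_\sigma(f)\geq0$. This function is additive under subdivision, and hence monotone on the cells in a given oriented affine plane. We will average it over translations. Since it need not be measurable, we use the invariant integral $\mean$.

\emph{Step 1: local bounds.}
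In the situation of Lemma~\ref{lem:bend}(a), we have
\begin{equation}\label{eq:bound}
0\leq\phi(\sigma)\leq\phi(\sigma)+\phi(Z)\leq\psi[Q]+2\|f\|_\infty\vol Q .
\end{equation}
For $P\in\Gr$, let $O_P=\{y:(y,P)\in\U\}$. By \eqref{eq:bound}, every point of $O_P$ has a neighborhood in which $\phi$ is bounded on the cells with direction $P$. By subdivision and compactness, $\phi$ is bounded on the cells with direction $P$ in any compact subset of $O_P$.

\emph{Step 2: a measure for each direction.}
Fix $P$ and a unit cube $I\subset P$ with a vertex at the origin. For $\theta\in C_c(O_P)$ and small $h>0$, put
\[ \mu_h(\theta)=h^{-p}\,\mean\bigl(y\mapsto\theta(y)\,\phi(y+hI)\bigr). \]
Let $L\subset O_P$ be compact. Fix a small $t>0$, and let $L'$ be the closed $t\sqrt p$-neighborhood of $L$. The cube $y+tI$ contains $\lfloor t/h\rfloor^p$ non-overlapping cubes $y+w+hI$, with $w\in h\Z^p\subset P$. By Step 1,
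\[ \sum_w\mathbf 1_L(y+w)\,\phi(y+w+hI)\leq C\,\mathbf 1_{L'}(y), \]
where $C$ does not depend on $h$. Applying $\mean$ and using its invariance, we find that the positive functionals $\mu_h$ are bounded on $L$, uniformly in $h$. Along some sequence $h\to0$ they converge to a positive Radon measure $\mu_P$ on $O_P$.

Choose $r>0$ so small that $(y+v,P)\in\U$ whenever $(y,P)\in\U'$ and $|v|\leq2r$, and that $|f(x+v,P)-f(x,P)|\leq\delta$ whenever $(x,P)\in K$ and $|v|\leq r$. Let $\rho\geq0$ be continuous and supported in the closed ball of radius $r$. We claim that, for every $\U'$-admissible cell $\sigma$ with direction $P$,
\begin{equation}\label{eq:density}
\mean\bigl(v\mapsto\rho(v)\,\phi(\sigma+v)\bigr)=\int_\sigma\Bigl(\int\rho(y-w)\,d\mu_P(y)\Bigr)\,d\vol(w).
\end{equation}
For a cube $\sigma=w+hI$, the left side equals $h^p\mu_h(\rho(\,\cdot-w))$. For general $\sigma$, tile its affine plane by such cubes, and compare $\sigma$ with the cubes inside it and with the cubes that meet it. By monotonicity, the left side of \eqref{eq:density} lies between the values of $\mu_h$ on two Riemann sums $h^p\sum_w\rho(\,\cdot-w)$. Both sums converge uniformly to $\int_\sigma\rho(\,\cdot-w)\,d\vol(w)$, with supports in a fixed compact subset of $O_P$. This proves the claim.

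\emph{Step 3: the averaged functional.}
Now let $\rho$ be smooth, of integral $1$, and positive on the open ball of radius $r$. For a real combination $S$ of $\U'$-admissible cells, put
\[ \bar\psi(S)=\mean\bigl(v\mapsto\rho(v)\,\psi[S+v]\bigr). \]
If $S$ is closed, then $[S+v]=[S]$, and so
\begin{equation}\label{eq:closed}
\bar\psi(S)=\psi[S]\qquad\text{whenever }\partial S=0 .
\end{equation}
By \eqref{eq:density}, a cell with direction $P$ has $\bar\psi(\sigma)=\int_\sigma g(w,P)\,d\vol(w)$, where
\begin{equation}\label{eq:g}
g(w,P)=\int\rho(y-w)\,d\mu_P(y)-\int\rho(v)f(w+v,P)\,dv .
\end{equation}
The function $g$ is defined on $\U'$, and is smooth in $w$ for each fixed $P$. So far we know nothing about its dependence on $P$.

\emph{Step 4: $g$ is a closed form.}
Fix $(y,P_0)\in\U'$ and an oriented orthonormal basis $e_1,\ldots,e_p$ of $P_0$. The planes near $P_0$ are the graphs of small linear maps $A:P_0\to P_0^\perp$. On a small box of such maps, put
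\[ \xi(A)=(e_1+Ae_1)\wedge\cdots\wedge(e_p+Ae_p),\qquad
\Gamma(A)=|\xi(A)|\;g\bigl(y,\xi(A)/|\xi(A)|\bigr). \]

Take $A$ in the box and $0\neq b\in P_0^\perp$. Let $n_0,\ldots,n_p\in P_0^*$ be affinely independent covectors such that each $A+b\otimes n_i$ is in the box, and such that
\[ \sum\lambda_in_i=0,\qquad \lambda_i>0,\qquad \sum\lambda_i=1. \]
Let $\ell=\min_i(1+n_i)$, and consider the simplex $\Delta=\{\ell\geq0\}\subset P_0$. The part of $\Delta$ on which $\ell=1+n_i$ takes up the fraction $\lambda_i$ of its volume, because $\int_\Delta d\ell=0$ and barycentric coordinates are unique.

The graphs of $A$ and of $A+\ell b$ over $\Delta$ together bound a $(p+1)$-simplex. Scale this simplex by a small factor $h$ and translate it by $y$. Its boundary is a null-homologous combination of $\U'$-admissible cells, so $\bar\psi$ vanishes on it by \eqref{eq:closed}. Dividing by $h^p\vol\Delta$ and letting $h\to0$, we get
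\[ \Gamma(A)=\sum_i\lambda_i\,\Gamma(A+b\otimes n_i). \]

This identity holds for every base point $A$. It therefore says that the function $n\mapsto\Gamma(A+b\otimes n)$ agrees, inside any simplex in its domain, with the affine interpolation of its values at the vertices. So $\Gamma$ is affine in rank-one directions, and is a constant plus a linear combination of minors. The constant $1$ and the minors of $A$ are the coordinates of $\xi(A)$. Hence there is a $p$-covector $\omega_y$ with $g(y,P)=\omega_y(P)$ for all $P$ near $P_0$.

Any non-empty open subset of $\Gr$ spans $\Lambda^p\R^N$. Thus $\omega_y$ is unique and locally independent of $P_0$. Since $\U'_y$ is connected, it does not depend on $P_0$ at all. Near each point, $\omega$ is determined linearly by finitely many of the smooth functions $g(\,\cdot\,,P)$. It is therefore a smooth form on $\N'$, and $\bar\psi(S)=\int_S\omega$.

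By Stokes' theorem, $d\omega$ has integral zero over the small $(p+1)$-simplices used above. So $d\omega_y(\xi(A)\wedge b)=0$ for all small $A$ and all $b\in P_0^\perp$. These $(p+1)$-vectors span $\Lambda^{p+1}\R^N$, and we conclude that $d\omega=0$.

\emph{Step 5: conclusion.}
Restrict $\omega$ to $M$. Part (a) follows from \eqref{eq:closed} and Lemma~\ref{lem:jiggle}. Part (b) follows from \eqref{eq:g} and the choice of $r$.

For (c), let $f=0$ and $\psi\neq0$. By Lemma~\ref{lem:unit}, $\psi$ is strictly positive on every admissible cell. Let $(x,P)\in K$ and take a small cube $Q=Q(x,P,t)$. By Lemma~\ref{lem:bend}(a), there is a smaller cube $Q'$ such that
\[ \psi[Q+v]\geq\psi[Q']>0\qquad\text{for all small }v. \]
Applying \eqref{eq:density} to $Q$, with a kernel of small support, shows that $\mu_P$ has positive mass in the open ball $B(x,r)$. By \eqref{eq:g}, $\omega_x(P)>0$.
\end{proof}

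\begin{remark}
Integrability of the cone structure, which is a hypothesis in the conjecture of \cite{michiels}, played no role.
\end{remark}

\section{Closed curves and calibrations}\label{sec:curves}

In this section $p=2$, and $K$ is the bundle of complex lines in a subbundle $(\D,J)$ of complex rank $n\geq2$. Changing the metric only changes $\eps$ by a bounded factor, so we may assume that $J$ is orthogonal. We first smooth the polyhedral cycles of the previous section, and then deduce the remaining theorems.

\subsection{Smoothing}

Below, $O(\eps)$ denotes a quantity bounded by $\eps$ times a constant that depends only on $N$.

\begin{proposition}\label{prop:smooth}
Let $\eps$ be small, and let $Z\neq0$ be a closed positive chain with integer coefficients. Then $Z$ is a limit, as a current, of smooth immersions of a closed oriented surface into $\N$ that are homologous to $Z$, and whose tangent plane at each point $y$ is within $O(\eps)$ of $K_{\pi(y)}$.
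\end{proposition}

\begin{proof}
Subdivide $Z$ into triangles of a simplicial complex, and repeat each triangle according to its coefficient. Since $Z$ is closed, the triangles along each edge can be matched in pairs that induce opposite orientations on it. Gluing them gives a closed oriented surface $\Sigma$ and a piecewise affine map $u:\Sigma\to\N$ representing $Z$. The induced flat metric, with cone points at the vertices, makes $\Sigma$ a Riemann surface.

Say that a Lipschitz map $u:\Sigma\to\N$ is \emph{good} at $z\in\Sigma$ if there is a non-zero complex-linear map $L:\C\to\D_{\pi(u(z))}$ such that, in a holomorphic coordinate,
\[ |du-L|=O(\eps)\,|L|\qquad\text{almost everywhere near }z. \]
Our map is good inside each triangle. It is also good along the open edges. Indeed, the derivatives on the two sides of an edge are each within $O(\eps)$ of a complex-linear isometry, and they agree on the direction of the edge, so they differ by $O(\eps)$. Only the vertices need work.

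Place the image of a vertex at the origin, and identify the fiber of $\D$ over its projection with $\C^n\subset\R^N$. Let $\Theta$ be the cone angle. In the conformal coordinate $\zeta=s+i\theta$, with $\theta\in\R/\Theta\Z$, the map is a cone
\[ u(\zeta)=e^s\gamma(\theta),\qquad|\gamma|=1 . \]
We regard this formula as defined for all $s$. Almost everywhere, $(\gamma,\gamma')$ is an oriented orthonormal basis of a plane within $\eps$ of a complex line. The orthogonal projection $\beta$ of $\gamma$ to $\C^n$ therefore satisfies
\[ \gamma=\beta+O(\eps),\qquad\gamma'=i\beta+O(\eps),\qquad\beta'=i\beta+O(\eps). \]
Integrating the last equation gives
\begin{equation}\label{eq:slow}
\beta(\theta-t)=e^{-it}\beta(\theta)+O(\eps)|t|\qquad\text{for all }t\in\R .
\end{equation}

The angle $\Theta$ may be very large, and the tangent planes may wander far as we go around the vertex. We deal with this by keeping only the frequencies of $\beta$ that are close to $1$. Write $\beta=\sum_kc_ke^{i\lambda_k\theta}$ with $\lambda_k=2\pi k/\Theta$. Fix a smooth function $\kappa$ supported in $[1/2,3/2]$ with $\kappa(1)=1$, and put
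\[ H(\zeta)=\sum_k\kappa(\lambda_k)\,c_k\,e^{\lambda_k\zeta}. \]
This is a polynomial in $w=e^{2\pi\zeta/\Theta}$, which is a holomorphic coordinate at the vertex.

For fixed $s\in[-1,0]$, the function $H(s+i\,\cdot)$ is the convolution of $\beta$, over $\R$, with the Schwartz function whose Fourier transform is $\kappa(\lambda)e^{\lambda s}$. The same is true of $dH/d\zeta$, with $\lambda\kappa(\lambda)e^{\lambda s}$. These kernels do not depend on $\Theta$, and their first absolute moments are bounded uniformly in $s$. Both multipliers equal $e^s$ at $\lambda=1$. So \eqref{eq:slow} gives
\[ H=e^s\beta+O(\eps),\qquad dH/d\zeta=e^s\beta+O(\eps)\qquad(-1\leq s\leq0). \]
Thus $H-u$ and its first derivatives are $O(\eps)$ on this annulus.

Since $n\geq2$, there are arbitrarily small $b\in\C^n$ such that $-b$ is not a value of $dH/dw$. Replacing $H$ by $H+bw$, we may assume that $H$ is an immersion, with the same estimates. Now use a fixed cutoff function of $s$ to pass from $H$ on $\{s\leq-1\}$ to $u$ on $\{s\geq0\}$. On the annulus in between, the derivative of the new map $\tilde u$ is within $O(\eps)$ of multiplication by $e^s\beta(\theta)$.

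Finally, replace $\tilde u(\zeta)$ by $e^{s_1}\tilde u(\zeta-s_1)$ with $s_1\ll0$. The modification then has arbitrarily small area, and takes place in an arbitrarily small ball, over which $\D$ and $J$ vary by less than $\eps$. After doing this at every vertex, we have a map that is good everywhere.

Smooth this map by convolution in charts and a partition of unity. The smoothed maps converge uniformly and have bounded derivatives, so they converge as currents and are eventually homologous to $Z$. Up to an error that tends uniformly to zero, their derivatives are averages of nearby derivatives of the Lipschitz map. They are therefore good as well, with a larger constant. A smooth good map is an immersion whose tangent planes are within $O(\eps)$ of $K$.
\end{proof}

When the radius of $\N$ is small enough, composing these immersions with $\pi$ gives $O(\eps)$-holomorphic curves in $M$, in the same homology class.

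\begin{proof}[Proof of Theorem~\ref{thm:B}]
As in the proof of Theorem~\ref{thm:A}, Proposition~\ref{prop:main} and Lemma~\ref{lem:rational} give non-zero closed positive chains with rational coefficients that converge to $T$, with $\eps$ and the radius of $\N$ tending to zero. They lie in the class $[T]$ if it is rational. Clear denominators, apply Proposition~\ref{prop:smooth}, and project to $M$. This proves the first part.

If $\dim M\geq5$, an arbitrarily $C^1$-small perturbation makes each curve embedded.

Suppose moreover that $\D=TM$. Along an embedded $\eps$-holomorphic curve $\Sigma$, let $\Lambda$ be the complex line nearest to $T\Sigma$. It varies smoothly when $\eps$ is small. Let $G$ be the automorphism of $TM|_\Sigma$ that projects $\Lambda$ orthogonally onto $T\Sigma$ and fixes $\Lambda^\perp$. Then $G-1=O(\eps)$, and we can extend $G$ to $M$ with the same bound. The structure $GJG^{-1}$ is within $O(\eps)$ of $J$ and makes $\Sigma$ holomorphic.
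\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\D=T\F$. A calibration taming $J$ is the same as a closed form that is positive on $K$. By compactness, such a form is positive on all planes close to $K$, and hence on all $\eps$-holomorphic curves for small $\eps$. This proves the ``only if'' parts of (a) and (b). For the rest, fix a small $\eps>0$, a thin neighborhood $\N$, and an admissible cell $\tau$.

Suppose that $a$ contains no calibration taming $J$. Lemma~\ref{lem:duality}(a) gives a measure $\nu\neq0$ with $T_\nu$ closed and $\langle a,[T_\nu]\rangle\leq0$. By Proposition~\ref{prop:main}, we have $[T_\nu]-t[\tau]\in\Pos$ for some $t>0$. So $[T_\nu]$ is the class of a non-zero closed positive chain. By Lemma~\ref{lem:rational}, this chain is a positive combination of non-zero closed positive chains with integer coefficients, and $a$ is non-positive on at least one of them. Proposition~\ref{prop:smooth} turns that one into an $O(\eps)$-holomorphic curve. Since $\eps$ was arbitrary, (a) follows.

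Suppose now that no calibration tames $J$. By Lemma~\ref{lem:duality}(b) and Proposition~\ref{prop:main}, the origin is an internal point of $\Pos$. Hence $\Pos=V$. For any integral class $z$, including $z=0$, we then have $z-[\tau]\in\Pos$, so that $z$ is represented over $\R$ by a non-zero closed positive chain. Lemma~\ref{lem:rational} makes its coefficients rational. After clearing denominators and smoothing, we obtain an $O(\eps)$-holomorphic curve representing a positive multiple of $z$ in real homology. Taking several copies removes any torsion discrepancy. This proves (c), and the case $z=0$ completes (b).
\end{proof}

The corollary in the introduction follows. In one direction, taming is a $C^0$-open condition on $J$. In the other, we apply Theorem~\ref{thm:C} to the foliation with one leaf, and make the resulting curves embedded and holomorphic as in the proof of Theorem~\ref{thm:B}.

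\begin{remark}
The curves of Theorem~\ref{thm:B} cannot in general be placed in leaves. A linear foliation of a torus by copies of $\C^2$ has non-zero structure cycles, but its leaves contain no $\eps$-holomorphic curves for small $\eps$, by Stokes' theorem.
\end{remark}

We end with a consequence in complex geometry. It detects K\"ahler classes using surfaces alone, even on manifolds that contain no compact complex curves.

\begin{corollary}
Let $X$ be a compact connected K\"ahler manifold of complex dimension at least $2$. A class $a\in H^{1,1}(X;\R)$ is K\"ahler if and only if, for some $\eps>0$, it is positive on every $\eps$-holomorphic curve.
\end{corollary}

\begin{proof}
Only the ``if'' part needs proof. By Theorem~\ref{thm:C}, the class $a$ contains a taming form. So does $a'=a-\delta[\kappa_0]$, for a K\"ahler form $\kappa_0$ and small $\delta>0$. Hence $a'$ is non-negative on the closed positive current $[Y]\wedge\kappa^{d-1}$, for every K\"ahler form $\kappa$ and every irreducible subvariety $Y$ of dimension $d\geq1$. Demailly and P\u aun proved that a real $(1,1)$-class with this property is nef \cite{demailly-paun}. Therefore $a=a'+\delta[\kappa_0]$ is K\"ahler.
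\end{proof}

\begin{thebibliography}{99}
\bibitem{babaee-huh} F.~Babaee and J.~Huh. A tropical approach to a generalized Hodge conjecture for positive currents. \emph{Duke Math. J.} 166 (2017), 2749--2813.
\bibitem{banach} S.~Banach. Sur le probl\`eme de la mesure. \emph{Fund. Math.} 4 (1923), 7--33.
\bibitem{burago-ivanov} D.~Burago and S.~Ivanov. Gaussian images of surfaces and ellipticity of surface area functionals. \emph{Geom. Funct. Anal.} 14 (2004), 469--490.
\bibitem{dacorogna} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}, second edition. Springer, 2008.
\bibitem{demailly} J.-P.~Demailly. Courants positifs extr\^emaux et conjecture de Hodge. \emph{Invent. Math.} 69 (1982), 347--374.
\bibitem{demailly-paun} J.-P.~Demailly and M.~P\u aun. Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold. \emph{Ann. of Math.} 159 (2004), 1247--1274.
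\bibitem{dly} A.~De Rosa, Y.~Lei and R.~Young. Construction of fillings with prescribed Gaussian image and applications. Preprint, 2024.
\bibitem{donaldson} S.~K.~Donaldson. Symplectic submanifolds and almost-complex geometry. \emph{J. Differential Geom.} 44 (1996), 666--705.
\bibitem{dujardin} R.~Dujardin. Wermer examples and currents. \emph{Geom. Funct. Anal.} 20 (2010), 398--415.
\bibitem{federer} H.~Federer. Real flat chains, cochains and variational problems. \emph{Indiana Univ. Math. J.} 24 (1974), 351--407.
\bibitem{fried} D.~Fried. The geometry of cross sections to flows. \emph{Topology} 21 (1982), 353--371.
\bibitem{gnt} F.~Gironella, K.~Niederkr\"uger and L.~Toussaint. Vanishing cycles of symplectic foliations. arXiv:2410.07090.
\bibitem{goodman} S.~Goodman. Closed leaves in foliated 3-manifolds. \emph{Comment. Math. Helv.} 50 (1975), 383--388.
\bibitem{gromov} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} 82 (1985), 307--347.
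\bibitem{harvey-lawson} R.~Harvey and H.~B.~Lawson. Calibrated geometries. \emph{Acta Math.} 148 (1982), 47--157.
\bibitem{martinez-torres} D.~Mart\'inez Torres. Codimension one foliations calibrated by non-degenerate closed 2-forms. arXiv:math/0602576.
\bibitem{michiels} D.~Michiels. \emph{Symplectic Foliations, Currents, and Local Lie Groupoids}. PhD thesis, University of Illinois at Urbana-Champaign, 2018. arXiv:1804.01516.
\bibitem{novikov} S.~P.~Novikov. The topology of foliations. \emph{Trudy Moskov. Mat. Obshch.} 14 (1965), 248--278.
\bibitem{sullivan} D.~Sullivan. Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} 36 (1976), 225--255.
\bibitem{thurston} W.~Thurston. The theory of foliations of codimension greater than one. \emph{Comment. Math. Helv.} 49 (1974), 214--231.
\bibitem{venugopalan} S.~Venugopalan. Novikov's theorem in higher dimensions? arXiv:1907.05876.
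\end{thebibliography}

\end{document}
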